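# Which auxiliary margins identify additive nonignorable missing data models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which population margins are needed to identify selection models in which nonresponse to an item depends additively on its own value and arbitrarily on other, possibly missing, values. Existing theory orders the items so that this dependence has no cycles. We allow cycles among items that are answered simultaneously. We prove that the distribution of categorical study variables is then identifiable if and only if the self-censoring items in each strongly connected component of the dependence graph lie in a common known margin. In particular, the joint distribution of the items identifies an order-free model in which every missingness indicator depends on every variable, whereas all lower-order margins together do not. We also give necessary and sufficient conditions for unbounded variables, for multistage designs and for sequences of regressions.

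## 1 Introduction

When the chance of answering a question depends on the answer, a survey cannot by itself reveal the distribution of that answer. Censuses, registers and refreshment samples can supply what is lacking. Hirano et al. (2001) showed that the marginal distribution of one incomplete variable identifies a selection model in which that variable enters additively. Hoonhout and Ridder (2019) treated monotone attrition. Sadinle and Reiter (2019) treated nonmonotone nonresponse by ordering the items, so that nonresponse may depend on the missing values of later items but not of earlier ones.

The ordering rules out *feedback*. If age affects the reporting of income, then an unreported income cannot affect the reporting of age. Akande et al. (2021) proposed a model with feedback between two binary items, supported it by counting parameters, and recommended treating further items in the same way. To our knowledge, it has not been established when such models are identifiable, or what external information they require.

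In this article we answer both questions for the main classes of selection models. We draw an arrow from item $k$ to item $j$ when nonresponse to $j$ may depend on the true value of $k$. For items answered simultaneously, feedback can be identified, and its exact price is one joint margin for the self-censoring items of each strongly connected component. For items whose indicators follow a sequence of regressions, as in Ibrahim et al. (1999), no margins compensate for a cycle.

Our results differ from earlier ones in three respects. First, the additive models above come with sufficient conditions for a particular graph, whereas our conditions are necessary and sufficient over classes of graphs and all families of margins. Second, the graphical theory of missing data (Mohan et al., 2013; Bhattacharya et al., 2019; Nabi et al., 2020; Guo and Nabi, 2026) treats self-censoring as an obstruction, and the self-censoring model of Li et al. (2023) excludes dependence on other items' values and needs a completeness condition. We allow both kinds of dependence, with no completeness condition. Third, we replace the information projections of Sadinle and Reiter (2019), which recover one item at a time, by a maximum principle that handles a whole cycle at once.

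## 2 Set-up and preliminaries

### 2.1 Notation

Let $X$ be a fully observed covariate and let $Y=(Y_1,\dots,Y_p)$ be the items. Put $M_j=1$ if $Y_j$ is missing and $M_j=0$ otherwise. The materialized variable $Y_j^*$ equals $Y_j$ if $M_j=0$ and a placeholder $*$ if $M_j=1$. Sets as subscripts select subvectors, and $-D$ denotes the complement of $D$. The distributions of $(X,Y,M)$, $(X,Y)$ and $(X,Y^*)$ are the *full-data*, *target* and *observed-data* distributions.

Sample spaces are arbitrary measurable spaces. Densities are taken with respect to a $\sigma$-finite measure $\nu$ for $X$, probability measures $\mu_j$ for the $Y_j$, and counting measure for $M$.

Three objects specify a model:

- The *value graph* has an edge $k\to j$ for each $k$ in a set $V_j\not\ni j$. It may have cycles.
- The *record graph* has an edge from $k$ to $j$ for each $k$ in a set $R_j$. It is acyclic.
- The set $S$ lists the *self-censoring* items.

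**Assumption 1 (Link function).** The link $\lambda$ is a known increasing bijection from $(0,1)$ to $\mathbb R$.

We write $\omega(v)=\lambda^{-1}(v)/\{1-\lambda^{-1}(v)\}$ for the corresponding odds. This is a continuous increasing bijection from $\mathbb R$ to $(0,\infty)$. Assumption 1 is in force throughout.

**Definition 1 (Additive nonignorability on a graph).** A full-data distribution belongs to the model if $f(x,y)>0$ and
$$
f(m\mid x,y)=\prod_{j=1}^p\pi_j^{m_j}(1-\pi_j)^{1-m_j},\qquad
\lambda(\pi_j)=\alpha_j(x,y_{V_j},y^*_{R_j})+\beta_j(y_j), \tag{1}
$$
for real measurable functions $\alpha_j$ and $\beta_j$, with $\beta_j=0$ for $j\notin S$. The distribution is *bounded* if $f(y\mid x)$, $1/f(y\mid x)$ and all the $\alpha_j$ and $\beta_j$ are bounded.

On finite sample spaces every distribution in the model is bounded. All our results also hold if $y^*_{R_j}$ is replaced by $m_{R_j}$ in (1), because the counterexamples use earlier records only through their indicators.

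### 2.2 Auxiliary marginal information and identifiability

The auxiliary information is a family $\mathcal A$ of subsets of $\{1,\dots,p\}$. The distribution of $Y_A$ is known for each $A\in\mathcal A$. No external information involves $X$.

**Definition 2 (Identifiability).** Two full-data distributions are *observationally equivalent* if their observed-data distributions agree. The target distribution is *identifiable* within a class if it is shared by any two members of the class, on the same sample spaces and dominating measures, that are observationally equivalent and agree on $Y_A$ for every $A\in\mathcal A$. Identifiability of the full-data distribution is defined in the same way.

As in the graphical literature, this property must hold at every distribution and for every choice of sample spaces in the class.

## 3 Additive nonignorability with feedback

### 3.1 Order-free nonresponse

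We begin with the model in which the indicators are conditionally independent and each depends on all the study variables:
$$
\lambda(\pi_j)=\alpha_j(x,y_{-j})+\beta_j(y_j),\qquad j=1,\dots,p. \tag{2}
$$
When $S$ is empty this is the block-parallel model of Mohan et al. (2013). When $p=1$ it is the model of Hirano et al. (2001).

**Theorem 1 (Order-free identification).** *Let two distributions satisfying (2) be observationally equivalent and give $Y_S$ the same distribution. If both are bounded, or $p=1$, or $S$ is empty, then they are equal.*

Proofs are in Appendix 2, and two auxiliary constructions are in Appendix 1.

The idea is easiest to see for categorical items. Suppose that two mechanisms fit the same data, and mark the second with primes. The records in which only item $j$ is missing force the two nonresponse odds for $j$ to cross as $y_j$ varies. By additivity, the second odds are at least as large at a category that maximizes $\beta_j'-\beta_j$. This category is the same whatever the other variables are. At the cell formed by these categories, the second mechanism therefore inflates the complete cases by more than the first, for every $x$. The known joint margin rules this out.

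### 3.2 General dependence graphs

A *component* is a strongly connected component of the value graph. An item on no cycle forms a component by itself.

**Definition 3 (Coverage).** The family $\mathcal A$ *covers the components* if, for every component $C$, the set $S\cap C$ is empty or is contained in some $A\in\mathcal A$.

**Assumption 2 (Simultaneous feedback).** No directed path in the record graph joins two items of the same component.

Assumption 2 says that no item in a feedback loop reacts to whether another item in that loop was answered. It holds for every value graph if there are no record edges. It also holds for every record graph if the value graph is acyclic.

**Theorem 2 (Necessary and sufficient margins).** *Under Assumption 2 the following are equivalent.*

1. *The family $\mathcal A$ covers the components.*
2. *The target distribution is identifiable among bounded distributions on arbitrary sample spaces.*
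3. *The target distribution is identifiable among distributions on finite sample spaces.*

*If coverage fails, then, with or without Assumption 2, there is a counterexample in which $X$ is finite and each item has twelve categories.*

The condition does not depend on the number of edges within a component. A single cycle through $p$ self-censoring items needs their full joint distribution, although each indicator depends on only two items. The same distribution suffices when every indicator depends on every item.

Necessity comes from the following effect. Increasing the self-censoring of item $j$ shifts its imputed values upward. Along a path from $j$ to $k$, this shift can drag the imputed values of $k$ in any direction without changing the observed data. On a cycle, different strata of $X$ can drag in opposite directions, and their effects can be made to cancel in every margin that omits a self-censoring item of the component.

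The maximum principle needs control of the extreme values of $\beta_j'-\beta_j$. Without boundedness the answer changes.

**Theorem 3 (Unrestricted sample spaces).** *Under Assumption 2, the target distribution is identifiable among all distributions in the model if and only if every item in $S$ belongs to a member of $\mathcal A$ and lies on no cycle of the value graph. If an item in $S$ lies on a cycle, there is a counterexample on countable spaces in which the two distributions agree on the whole vector $Y$.*

The sufficiency half needs no integrability of $\alpha_j$ or $\beta_j$, and no growth condition on the link.

The opposite extreme to simultaneous response is the factorization of Ibrahim et al. (1999), in which each indicator is regressed on all earlier ones.

**Theorem 4 (Sequences of regressions).** *Let $R_j=\{1,\dots,j-1\}$ for every $j$. The target distribution is identifiable if and only if the value graph is acyclic and every item in $S$ belongs to a member of $\mathcal A$. This holds among all distributions, among bounded distributions, and on finite sample spaces.*

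The obstruction for a cycle of length two is the criss-cross structure of Nabi and Bhattacharya (2023) and Guo et al. (2023). Theorem 4 covers cycles of every length, and shows that even the joint distribution of $Y$ does not remove them.

### 3.3 Applying the identification results

The sequential mechanism of Sadinle and Reiter (2019), with $\beta_j$ a function of $y_j$ alone, has $R_j=\{1,\dots,j-1\}$ and $V_j=\{j+1,\dots,p\}$. Theorem 4 shows that some ordering of the values is unavoidable once each indicator depends on all earlier ones. It also shows that, for the target distribution, this ordering need have no relation to the order of response.

Many studies collect several items at each of several stages. Call a design *staged* if $R_j$ consists of all items from stages before that of item $j$.

**Corollary 1 (Staged designs).** *In a staged design, the full-data distribution is identifiable among bounded distributions if and only if $\mathcal A$ covers the components and no $V_j$ contains an item from a stage before that of $j$.*

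In a panel, a complete refreshment sample gives the joint distribution of one wave's items. With one such sample per wave, item nonresponse may therefore depend on the entire recorded past and on all current values, missing or not.

The results also show that parameter counts are unreliable. Take the itemwise conditionally independent model of Sadinle and Reiter (2017), and add a main effect for each known univariate margin:
$$
\operatorname{logit}f(M_j=1\mid x,y,m_{-j})=\alpha_j(x,y_{-j},m_{-j})+\beta_j(y_j).
$$
For categorical data this model has exactly as many parameters as the observed table and the margins have free cells. It contains (2) with the logit link, so by Theorem 2 it is not identifiable for any $p\ge2$. Thus adding one main effect per margin to an identifiable model, as suggested by Akande et al. (2021), need not preserve identifiability.

## 4 Implementation

### 4.1 Practical considerations

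An analyst should first compute the components of the proposed value graph and check Assumption 2. If a component is not covered, there are three remedies: obtain a joint margin, delete edges so that the component splits, or remove items from $S$. Items outside $S$ need no margins, but they must be kept in the graph because they can close cycles.

### 4.2 Likelihood-based inference

Consider finite sample spaces, and set $\beta_j$ to zero at a reference category. Let $\theta$ collect the free cells of $f(x,y)$ and the free values of the $\alpha_j$ and $\beta_j$. We observe $n$ independent copies of $(X,Y^*)$. For each $A\in\mathcal A$ we also observe an independent sample of $Y_A$, whose size divided by $n$ has a finite positive limit.

**Theorem 5 (Regular estimation).** *Suppose that the design is staged, the conditions of Corollary 1 hold, and $\lambda^{-1}$ is smooth with positive derivative. Then the limiting Fisher information per survey observation, $I(\theta)$, is nonsingular at every $\theta$. Over any compact parameter set with $\theta$ in its interior, the maximum likelihood estimator is consistent, and $n^{1/2}(\hat\theta-\theta)$ converges in distribution to $N\{0,I(\theta)^{-1}\}$.*

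## 5 Illustrative examples

Sadinle and Reiter (2019) study diabetes, $X$, in relation to age, race and sex. Sex is fully observed, and a census gives the joint distribution of the three demographic variables. We set aside the 0.17% nonresponse for diabetes. Within each sex, consider
$$
\lambda(\pi_{\rm age})=\alpha_1(x,\text{race})+\beta_1(\text{age}),\qquad
\lambda(\pi_{\rm race})=\alpha_2(x,\text{age})+\beta_2(\text{race}),
$$
with conditionally independent indicators. In their sequential models, only one of the two indicators may depend on the other item's missing value. Theorem 1 shows that the same census table identifies this model, in which both do.

Two binary items are exceptional, in that separate margins suffice for (2). If only one difference $\beta_j'-\beta_j$ is nonconstant, the proof of Theorem 1 uses only the margin of that item. If both are nonconstant, code the items as 0 and 1 so that both differences are larger at 1. The proof then shows that the second distribution has more mass at $(1,1)$ and, by symmetry, less at $(0,0)$. This is impossible, because
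$$
f(1,1)-f(0,0)=E(Y_1)+E(Y_2)-1
$$
is known. The two-item binary mechanism of Akande et al. (2021), with a known link, is therefore globally identifiable. Theorem 2 shows that this does not extend to items with many categories.

## 6 Final remarks and future work

Our classification leaves out graphs that violate Assumption 2 and fall under neither Theorem 4 nor Corollary 1. For these we have shown that coverage is necessary, but not when it is sufficient.

The counterexamples use interactions between $X$ and other items in $\alpha_j$. Smaller parametric models may need fewer margins, as may particular distributions that satisfy rank conditions. The models with feedback also restrict the observed data, so we claim identifiability and not nonparametric saturation. Finally, Sadinle and Reiter (2019) allow auxiliary moments, and interactions within $\beta_j$. Extending the criterion to that setting is a natural next step.

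## Appendix 1

### Two constructions

*One item with prescribed observed data.* Let $q\in(0,1)$, let $\kappa$ be a positive distribution on $\{-1,0,1\}$, and let $b\in\{0,1\}$. There is a unique $\alpha$ with $\sum_l\kappa(l)\omega(\alpha+bl)=q/(1-q)$, and it satisfies $|\alpha-\lambda(q)|\le1$. Define a distribution for $(L,M)$ by
$$
Q_b(l,m;q,\kappa)=(1-q)\,\kappa(l)\,\omega(\alpha+bl)^m. \tag{3}
$$
Under $Q_b$ we have $\lambda\{\operatorname{pr}(M=1\mid L=l)\}=\alpha+bl$. For both values of $b$, $\operatorname{pr}(M=1)=q$ and $L$ given $M=0$ has distribution $\kappa$. If $\kappa$ tends to a point mass with $q$ fixed, the distribution of $L$ tends to the same point mass, since $\alpha$ stays bounded.

*Passing a hidden sign along a path.* Parity constructions are a standard source of nonidentifiability (Shpitser and Pearl, 2006; Saki and Faghihi, 2026). In the version below, the sign is transmitted only when an entire path is missing.

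For $0<\epsilon<1/2$, define a distribution on $\{-1,1\}\times\{0,1\}$ by
$$
w(\pm1,0)=\epsilon/2,\qquad w(1,1)=(1-\epsilon)^2,\qquad w(-1,1)=\epsilon(1-\epsilon).
$$
For $n\ge1$ and $s\in\{-1,1\}$, define a positive distribution for signs $H_0,\dots,H_{n-1},Z$ and indicators $M_1,\dots,M_n$ by
$$
\psi_s(h,z,m)=\frac12\Big\{1+(1-\epsilon)\,s\,z\prod_{i=0}^{n-1}h_i\Big\}\prod_{i=1}^nw(h_{i-1},m_i). \tag{4}
$$
Given the signs, the $M_i$ are independent, and the distribution of $M_i$ depends only on $H_{i-1}$. Moreover $E(Z)=\eta s$, where $\eta=(1-\epsilon)^{n+1}(1-2\epsilon)^n$ tends to one as $\epsilon\to0$.

Suppose that $H_i$ is part of an item $v_i$, that $M_i$ is the indicator of $v_i$, and that $v_0$ is missing. Then the following holds.

**(P)** If some $m_i=0$, take the first such $i$. Item $v_{i-1}$ is missing, and summing over $h_{i-1}$ annihilates $z\prod_{r=1}^n h_{r-1}w(h_{r-1},m_r)$, because $\sum_hh\,w(h,0)=0$. If every $m_i=1$, summing over $z$ annihilates it.

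## Appendix 2

### Proofs

**Proof of Theorem 1.** Call the distributions $f$ and $g$, and mark the parameters of $g$ with primes. Let $o_j=\omega(\alpha_j+\beta_j)$, and define $o_j'$ likewise. The complete-case density $f_0(x,y)$ is common to both distributions, and
$$
f(x,y)=f_0(x,y)\prod_j(1+o_j),\qquad g(x,y)=f_0(x,y)\prod_j(1+o_j'). \tag{5}
$$
The pattern in which only item $j$ is missing gives
$$
\int f_0(x,y)\,(o_j'-o_j)\,\mu_j(dy_j)=0\quad\text{for almost every }(x,y_{-j}). \tag{6}
$$
Put $\delta_j=\beta_j'-\beta_j$ and $\tau_j=\alpha_j-\alpha_j'$. Then $o_j'-o_j$ has the sign of $\delta_j(y_j)-\tau_j(x,y_{-j})$. If $\delta_j$ is almost surely constant, this sign does not depend on $y_j$, and (6) gives $o_j'=o_j$ almost everywhere.

Let $T\subseteq S$ be the set of $j$ for which $\delta_j$ is not almost surely constant. By (5) it suffices to show that $T$ is empty, which settles the case of empty $S$.

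Suppose that $p=1$ and $S=\{1\}$. The two distributions agree on $X$ and on $Y$, so
$$
\iint f_0\,(o_1'-o_1)\{\arctan\delta_1(y)-\arctan\tau_1(x)\}\,d\mu_1\,d\nu=0.
$$
The integral converges absolutely because $f_0(o_1'-o_1)=g(x,y)-f(x,y)$. The integrand is nonnegative and vanishes only where $o_1'=o_1$. Hence $f=g$.

Now suppose that both distributions are bounded and that $T$ is nonempty. We compare them where the $\delta_j$ are extreme, a device familiar from uniqueness proofs for matrix scaling (Sinkhorn, 1964). For $j\in T$ let $b_j=\operatorname{ess\,sup}\delta_j$. We claim that, for some $\varepsilon>0$,
$$
\tau_j\le b_j-\varepsilon\quad\text{almost everywhere, for every }j\in T. \tag{7}
$$
Choose $\gamma>0$ such that $G=\{\delta_j\le b_j-2\gamma\}$ has $\mu_j(G)>0$. By boundedness, $c\le f_0(x,y)/f(x)\le1/c$ for some $c>0$, and all arguments of $\omega$ lie in a compact interval.

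Suppose that $\tau_j(x,y_{-j})>b_j-\varepsilon$, where $\varepsilon\le\gamma$. For $y_j\in G$ we have $\delta_j-\tau_j\le-\gamma$, so $o_j'-o_j\le-c_1$ for a constant $c_1>0$ that does not depend on $\varepsilon$. For almost every other $y_j$ we have $\delta_j-\tau_j<\varepsilon$, so $o_j'-o_j\le\rho(\varepsilon)$, where $\rho$ is the modulus of continuity of $\omega$ on that interval. The integral in (6) is then at most
$$
f(x)\{-c\,c_1\mu_j(G)+\rho(\varepsilon)/c\},
$$
which is negative for small $\varepsilon$. This proves (7).

The set $\Gamma=\{y_T:\delta_j(y_j)>b_j-\varepsilon\text{ for all }j\in T\}$ has positive product measure. Almost everywhere on $\{y_T\in\Gamma\}$, we have $o_j'>o_j$ for $j\in T$ and $o_j'=o_j$ for $j\notin T$. By (5), the event $Y_T\in\Gamma$ is more probable under $g$ than under $f$. This contradicts their agreement on $Y_S$. $\Box$

**Proof of sufficiency in Theorems 2 and 3.** We remove the nonresponse one component at a time by inverse probability weighting, as in Robins (1997) and Shpitser et al. (2015). Let $f$ and $g$ be observationally equivalent and have the same known margins. List the components so that every value edge between two of them goes from the earlier to the later.

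For a union $D$ of initial components, define
$$
f^D(x,y,m_{-D})=f(x,y)\prod_{j\notin D}\pi_j^{m_j}(1-\pi_j)^{1-m_j},
$$
where each $\pi_j$ is evaluated at $m_D=0$. Since the record graph is acyclic, $f^D$ is a probability density with margin $f(x,y)$. Define $g^D$ likewise.

We prove by induction that $O_D=(X,Y_D,Y^*_{-D})$ has the same distribution under $f^D$ and $g^D$. For empty $D$ this is observational equivalence. For $D=\{1,\dots,p\}$ it is the desired conclusion.

Let $C$ be the next component. Let $N$ consist of the items outside $D$ from which a record path leads to $C$. By Assumption 2, $N$ and $C$ are disjoint. Every record parent of an item in $N\cup C$ lies in $N\cup D$, and every value parent of an item in $C$ lies in $C\cup D$.

Put $U=(X,Y_D,Y_N^*)$, and sum $f^D$ over the indicators outside $D\cup N\cup C$. This shows that, given $(U,Y_C)$, the indicators $M_C$ are independent with probabilities $\pi_j(U,Y_C)$ of the form (2).

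The density of $(U,Y_C)$ is an integral of $f(x,y)\prod_{k\in N}\pi_k^{m_k}(1-\pi_k)^{1-m_k}$ over the remaining coordinates of $y$. It is therefore positive. In the bounded case it lies between two positive constant multiples of $f(x)$, so the conditional density of $Y_C$ given $U$ is bounded above and away from zero. The same statements hold for $g^D$.

By the induction hypothesis, $(U,Y_C^*)$ has the same distribution under $f^D$ and $g^D$. By coverage, so does $Y_{S\cap C}$. Theorem 1 now applies with $U$ in place of $X$: in Theorem 2 the distributions are bounded, and in Theorem 3 either $|C|=1$ or $S\cap C$ is empty. Hence $\pi_j(U,Y_C)$ is the same under both distributions for every $j\in C$.

Finally, for any nonnegative function $t$,
$$
E_{f^{D\cup C}}\{t(O_{D\cup C})\}
=E_{f^D}\left[\frac{1(M_C=0)\,t(O_{D\cup C})}{\prod_{j\in C}\{1-\pi_j(U,Y_C)\}}\right]. \tag{8}
$$
The quantity in brackets is a function of $O_D$, and it is the same function for $f$ and $g$. This completes the induction. $\Box$

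**Proof of necessity in Theorem 2.** Statement 2 implies statement 3, so it remains to construct the counterexample. Let $T=S\cap C$ be nonempty and contained in no member of $\mathcal A$. We use no record edges.

Each item takes values $(L_i,H_i,Z_i)\in\{-1,0,1\}\times\{-1,1\}^2$. We call $L_i$ its *level* and $H_i,Z_i$ its *labels*. A *pair* consists of two observationally equivalent distributions $f,g$ in the model, without a covariate, whose self-censoring terms are as follows. Under $f$, every $\beta_i$ is zero. Under $g$, $\beta_i=L_i$ for $i\in T$, and $\beta_i=0$ otherwise.

The *discrepancy* of a pair is the array $d(l)=g(L_T=l)-f(L_T=l)$. It lies in the space $\mathcal Z$ of arrays on $\{-1,0,1\}^T$ with total zero. Let $\mathcal W\subseteq\mathcal Z$ consist of the arrays whose sums along each coordinate vanish. Let $K$ be the convex cone of finite, nonempty, positive combinations of nonzero discrepancies.

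*Step 1. It suffices to show that $K$ meets $\mathcal W$.* Take a convex combination of nonzero discrepancies that lies in $\mathcal W$. Let $X$ select one of the corresponding pairs with the given weights. Let $X$ also select, uniformly and independently, a permutation of the four label values of each item and a permutation of the levels of each item outside $T$. Apply these permutations to both members of the selected pair.

The permutations leave every $\beta_i$ unchanged, and the $\alpha_i$ may depend on $X$. We therefore obtain two observationally equivalent distributions in the model. Their target distributions differ, because the discrepancy in each stratum is nonzero.

Under both, the coordinates of $Y$ other than $L_T$ are uniform and independent of $L_T$. Every $A\in\mathcal A$ omits an item of $T$, and the combined discrepancy sums to zero along that coordinate. Hence the two distributions agree on $Y_A$.

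If $|T|=1$, then $\mathcal W=\mathcal Z$. Using $Q_0$ and $Q_1$ from (3) for that item, with everything else independent and uniform, gives a nonzero discrepancy. From now on let $|T|\ge2$.

*Step 2. Elementary moves.* Let $e_l$ be the unit array at $l$. Let $j,k\in T$ be distinct, and let $l,l'$ agree outside $\{j,k\}$, with $l_j<l_j'$. We show that $e_{l'}-e_l$ lies in the closure $\overline K$.

Choose a simple path $j=v_0\to v_1\to\dots\to v_n=k$ in the value graph. Generate $f$ with $b=0$ and $g$ with $b=1$ as follows.

1. Draw $(L_j,M_j)$ from $Q_b(\cdot\,;1/2,\kappa_j)$. Put $s=1$ if $L_j\ge l_j'$, and $s=-1$ otherwise.
2. Draw the labels $H_{v_0},\dots,H_{v_{n-1}}$, the label $Z=Z_{v_{n-1}}$ and the indicators $M_{v_1},\dots,M_{v_n}$ from $\psi_s$. All other labels and indicators are independent fair coins. Given the labels, each $M_i$ with $i\ne j$ has a probability $q_i$ that depends only on a label of the predecessor of $i$ on the path, and equals $1/2$ off the path.
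3. For $i\in T\setminus\{j\}$, draw $L_i$ from its conditional distribution given $M_i$ under $Q_b(\cdot\,;q_i,\kappa_i)$. Here $\kappa_k$ may depend on $Z$, and the other $\kappa_i$ are fixed. Levels outside $T$ are independent and uniform.

The joint probability is the product of $Q_b(L_j,M_j)$, the probability of the labels given $s$, and one factor for $(L_i,M_i)$ for each $i\ne j$. That factor involves only labels of the predecessor of $i$. Both distributions therefore belong to the model, with the required $\beta_i$.

We next check observational equivalence. An observed level $L_i$ with $i\in T$ has distribution $\kappa_i$ whatever the values of $b$ and $q_i$. Given $(L_j,M_j)$, the distribution of the remaining observed data is thus the same under $f$ and $g$, and depends on $L_j$ only through $s$. On $\{M_j=0\}$, the level $L_j$ has the same distribution under both. On $\{M_j=1\}$, property (P) shows that the observed data do not depend on $s$. Here we use that $Z$ affects the observed data only if $v_{n-1}$ or $v_n$ is observed. Hence $(f,g)$ is a pair.

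Now take the following limits:

- $\kappa_j$ tends to the uniform distribution on $\{l_j,l_j'\}$;
- $\kappa_i$ tends to the point mass at $l_i$, for $i\ne j,k$;
- $\kappa_k$ tends to the point mass at $l_k'$ when $Z=1$, and at $l_k$ when $Z=-1$.

Since $\omega$ is strictly increasing, in the limit $g$ moves a mass $c>0$ of $L_j$ from $l_j$ to $l_j'$, and $c$ does not depend on $\epsilon$. Then let $\epsilon\to0$, so that $Z=s$ with probability tending to one. The discrepancy tends to $c(e_{l'}-e_l)$, as required.

*Step 3. Cancellation.* Write $l\sim l'$ if both $e_{l'}-e_l$ and its negative lie in $\overline K$. This is an equivalence relation. By Step 2, $l\sim l'$ whenever $l'$ is obtained from $l$ by raising one coordinate and lowering another.

In any two coordinates, with the others fixed, $(0,0)$ is therefore equivalent to $(1,-1)$ and $(-1,1)$. Also $(0,1)$ and $(-1,0)$ are equivalent to $(1,-1)$, while $(1,0)$ and $(0,-1)$ are equivalent to $(-1,1)$. So any two coordinates other than $(1,1)$ and $(-1,-1)$ can be replaced by $(0,0)$.

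If $l$ is neither of the corners $\pm(1,\dots,1)$, it has two such coordinates. Replace them by zeros, and then pair one of these zeros with each remaining coordinate. This gives $l\sim0$. Thus $\overline K$ contains the space $\mathcal Z_0$ of arrays in $\mathcal Z$ that vanish at both corners.

The arrays $\bigotimes_{i\in T}(e_1-e_0)$ and $\bigotimes_{i\in T}(e_{-1}-e_0)$ lie in $\mathcal W$. Their values at the two corners are $(1,0)$ and $(0,1)$. Hence $\mathcal Z=\mathcal Z_0+\mathcal W$, and the image of $K$ in $\mathcal Z/\mathcal W$ is dense. A dense convex subset of a finite-dimensional space is the whole space. The image therefore contains zero, and $K$ meets $\mathcal W$. $\Box$

**Proof of necessity in Theorem 3.** If an item of $S$ belongs to no member of $\mathcal A$, Theorem 2 applies. Suppose that $v_0\in S$ lies on a simple cycle $v_0\to v_1\to\dots\to v_n\to v_0$.

Let $Y_{v_0}=(L,H_0)$ with $L\in\mathbb Z$, let $Y_{v_i}=H_i$ for $0<i<n$, and let $Y_{v_n}=Z$. Write $M_i$ for the indicator of $v_i$. The other items and their indicators are independent fair coins.

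Let $X=(t_1,t_{-1})$ be a pair of thresholds in $\mathbb Z+1/2$. Put $u=l-t_z$ and $s=\operatorname{sign}(u)$. Define the distribution $\sigma(u)=3\cdot4^{-(u+1/2)}$ on $\{1/2,3/2,\dots\}$, and let
$$
a(u)=\frac{\sigma(|u|)}{|\omega(u)-\omega(0)|}.
$$
The denominator is bounded away from zero, so $a$ is summable. Set
$$
f(y,m\mid x)=c\,a(u)\,\psi_s(h,z,m_1,\dots,m_n)\,\omega(0)^{m_0},
$$
$$
g(y,m\mid x)=c\,a(u)\,\psi_s(h,z,m_1,\dots,m_n)\,\omega(u)^{m_0},
$$
where $c$ normalizes $f$. By translation in $l$ for each $z$, the constant $c$ does not depend on $x$. Both mechanisms have the form (1). The predictor for $v_0$ is $0$ under $f$ and $l-t_z$ under $g$.

The difference $g-f$ vanishes when $m_0=0$. When $m_0=1$ it equals
$$
\frac c2\,\sigma(|u|)\Big\{s+(1-\epsilon)z\prod_{i=0}^{n-1}h_i\Big\}\prod_{i=1}^nw(h_{i-1},m_i). \tag{9}
$$
Summing over the missing $l$ removes the first term and leaves a constant multiple of the expression in (P). Thus $g$ is normalized and observationally equivalent to $f$.

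Summing (9) over everything except $l$ gives
$$
g(l\mid x)-f(l\mid x)=\frac c2\sum_{z=\pm1}\sigma(|l-t_z|)\{\operatorname{sign}(l-t_z)+\eta z\}. \tag{10}
$$
This is positive for large $l$, so the target distributions differ.

It remains to match the distributions of $Y$. Let $t_1$ and $t_{-1}$ be independent with distributions $\phi_1$ and $\phi_{-1}$. Write $\check\sigma(u)=\sigma(-u)$ and $r=(1-\eta)/(1+\eta)$. With $*$ denoting convolution, the average of (10) is proportional to
$$
\phi_1*(\sigma-r\check\sigma)-\phi_{-1}*(\check\sigma-r\sigma).
$$
Let $\xi(l)=2^{-|l|}/3$ on $\mathbb Z$. The last display vanishes for
$$
\phi_1=\frac{\xi*(\check\sigma-r\sigma)}{1-r},\qquad
\phi_{-1}=\frac{\xi*(\sigma-r\check\sigma)}{1-r}.
$$
Both have total mass one. Since $\xi(t-u)\le2^{u+1/2}\xi(t+1/2)$ for $u\ge1/2$, we have
$$
(\xi*\sigma)(t)\le3\,\xi(t+1/2)\le4\,(\xi*\check\sigma)(t).
$$
By symmetry, $\xi*\check\sigma\le4\,\xi*\sigma$ as well. Choose $\epsilon$ so small that $r<1/4$. Then $\phi_1$ and $\phi_{-1}$ are positive, and $L$ has the same distribution under $f$ and $g$.

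Finally, enlarge $X$ to record independent uniform sign changes of the $H_i$ and $Z$, as in Step 1 above. The signs become uniform and independent of $L$, so the two distributions agree on $Y$. $\Box$

**Proof of Theorem 4.** If the value graph is acyclic, Assumption 2 holds and Theorem 3 gives sufficiency. Theorem 2 shows that a margin is needed for each item of $S$. It remains to give a finite counterexample when there is a cycle. All the $\beta_j$ will be zero.

Rename the items of a simple cycle $1,\dots,n$, so that $i+1\to i$ for $i<n$, $1\to n$, and item $n$ is the first of them in the order of response. Items off the cycle, and their indicators, are independent fair coins.

Under $f$, let $Y_1$ be uniform on $\{-1,1\}$. Let $Y_{i+1}$ take values in the sample space of $Y_{\le i}=(Y_1,\dots,Y_i)$. It is a copy of $Y_{\le i}$ with probability $1/2$ and a uniform draw otherwise. The square matrix $f(y_{i+1}\mid y_{\le i})$ is then positive and invertible. All indicators are independent fair coins under $f$.

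For small $t\ne0$, put
$$
g(y,M_n=0)=f(y)/2,\qquad g(y,M_n=1)=f(y)(1+ty_1)/2.
$$
Under $g$ the indicator $M_n$ depends only on $Y_1$, and $g(y)\ne f(y)$.

We define the other response probabilities in the order of response. For a history $m$ of indicators, let $r(m)$ be the largest index of an observed item, or zero if there is none. We maintain the identity
$$
g(y_{\le r(m)},m)=f(y_{\le r(m)},m), \tag{11}
$$
together with the property that $g(y,m)\to f(y,m)$ as $t\to0$. Both hold after $M_n$ is drawn.

Let $i$ be the next item. If $i<r(m)$, use response probability $1/2$, which preserves (11). If $i>r(m)$, use the response probability $\rho(y_{i+1})$ that solves
$$
\sum_{y_{i+1}}g(y_{\le i},y_{i+1},m)\,\rho(y_{i+1})=\tfrac12f(y_{\le i},m)\quad\text{for all }y_{\le i}.
$$
At $t=0$ this square system is invertible and has solution $1/2$. For small $t$ it therefore has a solution in $(0,1)$, which tends to $1/2$ as $t\to0$. This gives (11) for the history extended by $M_i=0$. Summing down to $y_{\le r(m)}$ and subtracting from (11) gives it for the history extended by $M_i=1$.

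There are finitely many histories, so one small $t$ serves for all. At the end, every observed item has index at most $r(m)$, and (11) implies observational equivalence.

Now let $X$ be a fair coin. One distribution uses $f$ when $X=0$ and $g$ when $X=1$, and the other does the reverse. They are observationally equivalent and agree on $Y$, but their target distributions differ. $\Box$

**Proof of Corollary 1.** Suppose that both conditions hold. Every component lies within one stage, so Assumption 2 holds and the target distribution is identifiable.

Given a component $C$, order the components so that the set $D$ preceding $C$ consists exactly of its ancestors in the value graph, other than $C$ itself. These lie in the same or later stages, so $R_j\cap D$ is empty for $j\in C$. Setting $m_D=0$ then does not restrict the arguments of $\pi_j$. The sufficiency proof thus identifies all of $\pi_j$.

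Coverage is necessary by Theorem 2. If $k\in V_j$ belongs to an earlier stage, we have a colluder in the sense of Bhattacharya et al. (2019). Let all items be independent uniform signs and all indicators be fair coins. Changing $\pi_j$ to $1/2+M_kY_k/4$ alters the full-data distribution, but neither the observed-data distribution nor the target distribution. $\Box$

**Proof of Theorem 5.** The likelihood is a product of multinomial likelihoods with smooth positive cell probabilities. These determine $\theta$, by Corollary 1. A null vector $\dot\theta$ of $I(\theta)$ is a direction in which all the cell probabilities have derivative zero. We show that $\dot\theta=0$, writing dots for derivatives in that direction.

Repeat the sufficiency induction, now with the hypothesis that the distribution of $O_D$ under $f^D$ has derivative zero. For the next component $C$, let $f_0(u,y_C)$ be the complete-case probability. Then $\dot f_0=0$, and the analogue of (6) is
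$$
\sum_{y_j}f_0\,\omega'(\alpha_j+\beta_j)(\dot\alpha_j+\dot\beta_j)=0.
$$
Thus $-\dot\alpha_j$ is an average of the values of $\dot\beta_j$ with strictly positive weights. If $\dot\beta_j$ is constant, then $\dot o_j=0$. Otherwise $\dot o_j>0$ wherever $y_j$ maximizes $\dot\beta_j$.

Let $T$ be the set of $j\in C$ for which $\dot\beta_j$ is nonconstant. If $T$ were nonempty, (5) would give a positive derivative to the cell of $Y_T$ formed by these maximizers, contradicting coverage. Hence $\dot\pi_j=0$ for $j\in C$, and differentiating (8) continues the induction.

It follows that $\dot f(x,y)=0$. Ordering the components as in the proof of Corollary 1 gives $\dot\alpha_j+\dot\beta_j=0$ at all arguments. The normalization of $\beta_j$ then gives $\dot\theta=0$.

Consistency follows from identifiability and uniform convergence of the normalized log likelihood on the compact parameter set. Asymptotic normality follows from the usual expansion of the score (van der Vaart, 1998, Ch. 5). $\Box$
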